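\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title[Multilateral summations and current algebras]
{Multilateral ${}_6\psi_6$ summations and\\
the cohomology of current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [Ann.\ of Math.\ \textbf{168} (2008), 175--220], Fishel, Grojnowski and
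Teleman computed the Lie algebra cohomology behind Macdonald's constant term
identity. We do the same for Bailey's ${}_6\psi_6$ summation and its
extensions to root systems. To a representation $V$ of a semisimple group $G$
we attach a multilateral series, and assume that none of its terms has a pole
at $q=0$. We prove that the invariants of $V$ then form a complete
intersection, and we determine all Betti numbers of a cohomology of the
current algebra $\g[z]$ whose Euler characteristic is the series. If only one
term survives at $q=0$, the cohomology of $\g[z]$ in the functions on the arc
space of $V$ vanishes in positive degrees, and in degree zero it is the
coordinate ring of the arc space of $V\git G$. The proof is uniform and
algebraic. The adjoint representation gives a new proof of the strong
Macdonald theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

In \cite{S}, Schlosser extracted multilateral matrix inverses from Bailey's
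very-well-poised ${}_6\psi_6$ summation \cite{B} and from its extensions to
root systems. In symmetric form, Bailey's formula reads
\begin{equation}\label{bailey}
\sum_{k=-\infty}^\infty
\frac{\prod_{j=1}^4(q^{1-k}/a_jx,\,q^{1+k}x/a_j)_\infty}
{(q^{1-2k}/x^2,\,q^{1+2k}x^2)_\infty}
=(q)_\infty\frac{\prod_{1\le i<j\le4}(q/a_ia_j)_\infty}
{(q/a_1a_2a_3a_4)_\infty},
\end{equation}
for $|q/a_1a_2a_3a_4|<1$ (see Section~\ref{secser} for the notation).

As all $a_j\to\infty$, this becomes Jacobi's triple product identity.
Gustafson's multilateral extensions \cite{G1,G2} degenerate in the same way
to Macdonald identities. These limits have an algebraic explanation: Garland
and Lepowsky \cite{GL} computed the homology of the Lie algebra $z\g[z]$, and
the Macdonald identities record its Euler characteristic. Later Fishel,
Grojnowski and Teleman \cite{FGT} proved the \emph{strong Macdonald
conjecture} of Hanlon \cite{H} and Feigin. They computed the cohomology behind
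Macdonald's constant term identity, and also treated the associated
multilateral sum. An identity sees only an alternating sum of dimensions,
whereas its strong form gives each of them. We know of no strong form of
\eqref{bailey} or of Gustafson's sums.

Here we prove one, for a general class of series. Let $G$ be a simply
connected semisimple complex group of rank $r$, with Lie algebra $\g$, roots
$\alpha$ and coroot lattice $Q^\vee$. Let $V=V_1\oplus\dots\oplus V_s$ be a
finite-dimensional $G$-module. Let $\mu$ run over its weights with
multiplicity, and put $a_\mu=a_j$ if $\mu$ comes from $V_j$. The series is
\begin{equation}\label{psi}
\Psi(x;a)=\sum_{\nu\in Q^\vee}
\frac{\prod_\mu(q^{1-\la\mu,\nu\ra}/a_\mu x^\mu)_\infty}
{\prod_\alpha(q^{1-\la\alpha,\nu\ra}/x^\alpha)_\infty}.
\end{equation}
With $m_+=\max(m,0)$, the order in $q$ of its $\nu$th term is
\begin{equation}\label{Delta}
\Delta(\nu)=\sum_\alpha\binom{\la\alpha,\nu\ra_+}2
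-\sum_\mu\binom{\la\mu,\nu\ra_+}2 .
\end{equation}
Write $JX$ for the arc space of a variety $X$. If $\Delta(\nu)>0$ for all
$\nu\neq0$, our main result, Theorem~\ref{main}, says the following.
\begin{enumerate}
\item The ring of invariants $\C[V]^G$ is a complete intersection.
\item We have
\begin{equation*}
H^p\big(\g[z],\g;\C[JV]\big)=
\begin{cases}\C[J(V\git G)],&p=0,\\ 0,&p>0.\end{cases}
\end{equation*}
\item The cohomology $H^*\big(\g[z],\g;\Lambda(V^*[z]dz)\big)$ has the graded
dimension of a free graded-commutative algebra, with a tower of odd generators
for each generator of $\C[V]^G$ and a tower of even generators for each
relation. Its Euler characteristic is $\Psi/(q)_\infty^r$.
\end{enumerate}
In \eqref{bailey} we have $G=SL_2$ and $V=(\C^2)^4$. The six factors
$(q/a_ia_j)_\infty$ come from the six brackets, and the denominator comes from
the Pl\"ucker relation.

If we only assume $\Delta\ge0$, then (1) still holds, and (2) and (3) have
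versions with finitely many further towers. The case $V=\g$ is the theorem of
\cite{FGT}. For simple $G$, the condition $\Delta\ge0$ holds for every
self-dual $V$ whose Dynkin index is at most that of $\g$.

The new content is the cohomology, together with (1). The Euler
characteristics are known identities in many cases
\cite{vD,G1,G2,G3,I,M}. Okazaki and Smith \cite{OS} studied series of the form
\eqref{psi} in connection with conjectural dualities of gauge theories, and
complexes like ours appear in such theories as boundary chiral algebras
\cite{CDG}. The case $p=0$ of (2) was known for several classes of modules, by
work of Linshaw, Schwarz and Song \cite{LSS} and of Linshaw and Song
\cite{LS}. For vector representations of $\mathfrak{sl}_n$, related structure
theorems are in \cite{FKM}. Instances of (1) have been found case by case, see
\cite{Sw,Sh}.

The proof in \cite{FGT} rests on a Laplacian identity and on a description of
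harmonic forms. Ours is different. We view the part of polynomial degree $N$
of the complex as a family over the space of $N$ points on a line. The first
discrepancy between the complex and its proposed model must be supported where
all $N$ points coincide. The condition on $\Delta$ then leaves no room for it.
The use of modules over symmetric polynomials goes back to Feigin and
Stoyanovsky \cite{FS}, and the idea of factorization is that of Beilinson and
Drinfeld \cite{BD}.

Section~\ref{secpre} fixes notation and collects the results that we quote.
The main theorem is proved in Section~\ref{secmain}. In Section~\ref{secapp}
we pass to summations, and work out the strong forms of Gustafson's $A_r$ and
$C_r$ sums and of Macdonald's identity. The Appendix checks the hypothesis for
simple groups and shows what happens without it.

\section{Preliminaries}\label{secpre}

\subsection{Multilateral series attached to representations}\label{secser}

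For $0<|q|<1$ we write
\begin{equation*}
(a)_\infty=\prod_{j\ge0}(1-aq^j),\qquad
(a_1,\dots,a_m)_\infty=(a_1)_\infty\cdots(a_m)_\infty .
\end{equation*}
For $\mathbf d=(d_1,\dots,d_s)$ we put $|\mathbf d|=d_1+\dots+d_s$ and
$a^{\mathbf d}=a_1^{d_1}\cdots a_s^{d_s}$.

Let $\mathfrak h$ be the Cartan subalgebra, $\Phi^+$ the set of positive
roots, $\rho$ their half sum and $W$ the Weyl group. Let $L(\lambda)$ be the
irreducible module of highest weight $\lambda$. Sums and products over
$\alpha$ extend over all roots. The variable $x$ lies in the maximal torus of
$G$.

We call $V$ \emph{admissible} if $\Delta(\nu)\ge0$ for all $\nu\in Q^\vee$, and
\emph{strictly admissible} if moreover $\Delta(\nu)>0$ for $\nu\ne0$. We set
$\varepsilon=1$ in the strict case and $\varepsilon=0$ otherwise. Note that
\begin{equation}\label{binom}
\binom{m_+}2=\sum_{n\ge1}(m-n)_+\qquad(m\in\mathbb Z).
\end{equation}
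Write $\Delta=\Delta_2+\Delta_1$, where $\Delta_i$ is positively homogeneous
of degree $i$. If $V$ is admissible, then $\Delta(k\nu)\ge0$ for all $k\ge1$,
so $\Delta_2\ge0$. Hence
\begin{equation}\label{linear}
\sum_\mu\la\mu,\nu\ra_+-\sum_\alpha\la\alpha,\nu\ra_+
=2\Delta_1(\nu)\le2\Delta(\nu).
\end{equation}

\subsection{Cohomology of current algebras}\label{seccur}

Let $E$ be a $\g[z]$-module on which $\g$ acts locally finitely. The relative
chains and cochains are
\begin{equation*}
C_p(E)=\big(\Lambda^p(\g[z]/\g)\otimes E\big)_\g,\qquad
C^p(E)=\Hom_\g\big(\Lambda^p(\g[z]/\g),E\big),
\end{equation*}
and we abbreviate $H^p(\g[z],\g;E)$ to $H^p(E)$. The grading by powers of $z$
is called \emph{energy}. If $E$ is graded, the energy of a cochain is the
amount by which it raises energy, and we use finite sums of homogeneous
cochains. In characters, $q$ records energy. A $\g$-module is made into a
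$\g[z]$-module by evaluation at $z=0$, unless stated otherwise.

For $\nu\in Q^\vee$ put $\nu^\flat=\sum_{\alpha\in\Phi^+}\la\alpha,\nu\ra\alpha$.
Normalize the invariant form on weights by $|\nu^\flat|^2=\la\nu^\flat,\nu\ra$.
Let $\widehat W$ be the affine reflection group generated by $W$ and the
translations by all $\nu^\flat$. It acts freely on the orbit of $\rho$, and
every other integral weight is fixed by one of its reflections.

The hyperplanes $\la\alpha,\cdot\ra\in\mathbb Z$ cut the real span of $Q^\vee$
into alcoves. For an alcove $A$ in the dominant chamber let
\begin{equation*}
S(A)=\{(\alpha,n):\ n\ge1,\ \la\alpha,\cdot\ra>n\text{ on }A\}.
\end{equation*}
Let $\ell(A)$ be the cardinality of $S(A)$, and let $\lambda(A)$ and
$\kappa(A)$ be the sums of the $\alpha$ and of the $n$ over $S(A)$. The
following is the theorem of \cite{GL}; see \cite{K3} for the formulation by
alcoves.

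\begin{Proposition}[({\sc Garland--Lepowsky}) The homology of the nilpotent
current algebra]\label{GL}
The homology $H_p(z\g[z])$ is the direct sum of the modules $L(\lambda(A))$,
placed in energy $\kappa(A)$, over the dominant alcoves with $\ell(A)=p$. The
weights $\lambda(A)+\rho$ run once through the dominant points $\hat w\rho$ of
$\widehat W\rho$, and
\begin{equation*}
\sgn\hat w=(-1)^{\ell(A)},\qquad
2\kappa(A)=|\lambda(A)+\rho|^2-|\rho|^2.
\end{equation*}
\end{Proposition}

Thus $H^*(L(\lambda(A)))$ is one-dimensional, of cohomological degree $\ell(A)$
and energy $-\kappa(A)$, and $H^*(L(\lambda))=0$ for all other $\lambda$. In
particular $H^*(\C)=\C$. The link with multilateral series is a standard
consequence.

\begin{Lemma}\label{lattice}
For a finite-dimensional graded $\g[z]$-module $E$,
\begin{equation*}
\sum_{\nu\in Q^\vee}\frac{\ch E(xq^\nu)}
{\prod_\alpha(q^{1-\la\alpha,\nu\ra}/x^\alpha)_\infty}
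=(q)_\infty^r\sum_p(-1)^p\ch H^p(E).
\end{equation*}
\end{Lemma}

\begin{proof}
Both sides are additive, so let $E=L(\lambda)$. For a weight $\gamma$ put
\begin{equation*}
\Theta_\gamma(x)=\sum_{w\in W}\sum_{\nu\in Q^\vee}\sgn(w)\,
x^{w\gamma+\nu^\flat}q^{(|w\gamma+\nu^\flat|^2-|\gamma|^2)/2}.
\end{equation*}
The Euler characteristic in Proposition~\ref{GL} is the Macdonald identity
$\Theta_\rho(x)=\delta(x)(q)_\infty^r\prod_\alpha(qx^\alpha)_\infty$, where
$\delta$ is the Weyl denominator. We have
$\Theta_\rho(xq^\nu)=x^{-\nu^\flat}q^{-|\nu^\flat|^2/2}\Theta_\rho(x)$. By
Weyl's character formula, the left-hand side of the lemma is therefore
$(q)_\infty^r\Theta_{\lambda+\rho}/\Theta_\rho$. For $\lambda=\lambda(A)$ the
quotient equals $(-1)^{\ell(A)}q^{-\kappa(A)}$. Otherwise $\lambda+\rho$ is
fixed by a reflection, and $\Theta_{\lambda+\rho}=0$.
\end{proof}

Two cohomologies will concern us. The first is
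\begin{equation*}
\D=\bigoplus_{N\ge0}\D_N,\qquad \D_N=H^*\big(\Lambda^N(V^*[z]dz)\big),
\end{equation*}
where $z^{n-1}dz$ has energy $n$. The second is computed by the relative
cochain algebra $\A$ of $\g[z]$ with coefficients in $\C[JV]$. Concretely,
$\A$ consists of the $\g$-invariant polynomials in the coordinates of
\begin{equation*}
v(z)=\sum_{n\ge0}v_nz^n\in V[[z]],\qquad c(z)=\sum_{n\ge1}c_nz^n\in z\g[[z]].
\end{equation*}
The coordinates of $v_n$ are even. Those of $c_n$ are odd, of cohomological
degree one. In $\A$ we give both the energy $+n$. The \emph{degree} $N$ of an
element is its degree in $v$. In both $\A$ and $\D$, the degree refines to a
multidegree $\mathbf d$ according to the summands $V_j$. All our constructions
respect it.

The part of energy zero in $\A$ is $R=\C[V]^G$. The part of energy one
consists of the elements $\la f(v_0),v_1\ra$ and $\la g(v_0),c_1\ra$, with
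equivariant polynomial maps $f$ and $g$. Up to a sign, it is the complex of
finitely generated $R$-modules
\begin{equation}\label{K}
K=\big[\Mor_G(V,V^*)\longrightarrow\Mor_G(V,\g^*)\big],\qquad
f\mapsto\big(v\mapsto\la f(v),\,\cdot\,v\ra\big),
\end{equation}
in cohomological degrees $0$ and $1$.

A \emph{minimal model} of $R$ is a free graded-commutative dg algebra on
homogeneous generators of positive degree, with decomposable differential and
with a quasi-isomorphism onto $R$. Its generators in cohomological degrees $0$
and $-1$ correspond to minimal generators and minimal relations of $R$. We
quote the following from \cite{Gu}; see also \cite[Ch.~7]{A}.

\begin{Proposition}[({\sc Gulliksen}) A criterion for complete
intersections]\label{gull}
If the generators of a minimal model of $R$ occupy only finitely many
cohomological degrees, then $R$ is a complete intersection, and they occupy
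only the degrees $0$ and $-1$.
\end{Proposition}

\subsection{Modules over symmetric polynomials}\label{secsym}

For $N\ge1$ let $\Sigma_N=\C[z_1,\dots,z_N]^{S_N}=\C[\pi_1,\dots,\pi_N]$,
where $\pi_k$ is the $k$th power sum, of energy $k$. The maximal ideals of
$\Sigma_N$ are the effective divisors $D$ of degree $N$ on the line. For a
complex $C$ of $\Sigma_N$-modules, $C|_D$ denotes the derived fibre at $D$,
and $C|_0$ the one at the origin.

We call a graded complex \emph{perfect} if it is quasi-isomorphic to a bounded
complex of finitely generated graded free modules. The latter can be chosen
\emph{minimal}, that is, with basis $H(C|_0)$. Bounded complexes of finitely
generated graded modules are perfect. So is a complex of graded free modules
with nonnegative energies and finite-dimensional energy components, provided
that $H(C|_0)$ is finite-dimensional. Indeed, such a complex is the sum of a
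minimal and a contractible one.

Put $\omega_N=\Sigma_N\,d\pi_1\cdots d\pi_N$, with generator of energy
$\binom{N+1}2$, and $C^\dagger=R\Hom_{\Sigma_N}(C,\omega_N)$. Dualizing a
minimal complex shows that, for perfect $C$,
\begin{multline}\label{dualbound}
H(C^\dagger)\text{ vanishes in energies}<\varepsilon\\
\Longleftrightarrow\quad
H(C|_0)\text{ vanishes in energies}>\tbinom{N+1}2-\varepsilon .
\end{multline}

If $n_1+\dots+n_m=N$ with $n_i\ge1$, then $\pi_k\mapsto\sum_in_iz_i^k$ makes
$\C[z_1,\dots,z_m]$ a finite $\Sigma_N$-module. Duality for finite morphisms
of smooth varieties gives
\begin{equation}\label{groth}
\operatorname{Ext}^i_{\Sigma_N}\big(\C[z_1,\dots,z_m],\omega_N\big)=
\begin{cases}\C[z_1,\dots,z_m]\,dz_1\cdots dz_m,&i=N-m,\\0,&i\ne N-m.\end{cases}
\end{equation}
This is compatible with multiplication by polynomials and with permutations of
the pairs $(z_i,n_i)$, which act on $dz_1\cdots dz_m$ by their sign.

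\section{The cohomology of current algebras}\label{secmain}

The algebra $\A$ carries derivations $\partial$ and $e_1,e_2,\dots$, given by
\begin{equation*}
\partial v_n=(n+1)v_{n+1},\quad \partial c_n=(n+1)c_{n+1},\quad
e_kv_n=v_{n-k},\quad e_kc_n=0,
\end{equation*}
where $v_n=0$ for $n<0$. They come from differentiating in $z$ and from
multiplying $v(z)$ by $z^k$, so they commute with the differential. If $e_0$
denotes multiplication by the degree, then
\begin{equation}\label{comm}
[e_k,e_l]=0,\qquad[e_k,\partial]=k\,e_{k-1}.
\end{equation}
Call an element $u$ \emph{primary} if $e_ku=0$ for all $k\ge1$. If $u$ is
primary of degree $N$, then by \eqref{comm} its \emph{tower}
$u_n=\partial^nu/n!$ satisfies $e_ku_n=Nu_{n-k}$.

Let $U$ be a vector space graded by multidegree, by nonnegative energy and by
cohomological degree. Assume that $U$ is zero in degree $0$ and
finite-dimensional in each degree. For a homogeneous $u\in U$ we denote the
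three gradings by $\mathbf d(u)$, $w(u)$ and $p(u)$. A \emph{jet algebra} on
$U$ is the free graded-commutative algebra $\B$ on symbols $u_n$, for $n\ge0$
and $u$ in a basis of $U$. It has the derivations
\begin{equation*}
\partial u_n=(n+1)u_{n+1},\qquad e_ku_n=|\mathbf d(u)|\,u_{n-k},
\end{equation*}
and a decomposable differential which commutes with them and preserves
multidegree and energy. Morphisms $\B\to\A$ are required to respect all of
this structure.

For $\B$ a jet algebra or $\B=\A$, let $M_N(\B)$ be the graded dual of the
part of degree $N$. The dual of a component of energy $n$ is again given
energy $n$. We let $\pi_k$ act by the transpose of $e_k$, and obtain a complex
of $\Sigma_N$-modules. For $\A$ it is
\begin{equation}\label{MA}
M_N(\A)=C_*\big(S^N(V[z])\big),\qquad
S^N(V[z])=\big(V^{\otimes N}\otimes\C[z_1,\dots,z_N]\big)^{S_N},
\end{equation}
a complex of free modules. For a jet algebra, the dual of the span of the
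words of length $m$ is
\begin{equation}\label{MB}
M_{N,m}=\Big(\bigoplus_{n_1+\dots+n_m=N}
U_{(n_1)}^*\otimes\dots\otimes U_{(n_m)}^*\otimes\C[z_1,\dots,z_m]\Big)^{S_m}.
\end{equation}
Here $U_{(n)}$ is the part of degree $n$, permutations act with Koszul signs,
and $\pi_k$ acts as $\sum_in_iz_i^k$. In particular $M_N(\B)$ is perfect.

\subsection{Factorization}

We first need a K\"unneth formula. It is essentially the level zero case of a
theorem of Teleman \cite{T}. As we need it in multiplicative form, we give a
proof, in the style of Demazure \cite{D}. No grading is involved here.

\begin{Lemma}\label{kunneth}
Let $f,f'\in\C[z]$ be coprime. Let $E$ and $E'$ be finite-dimensional
$\g[z]$-modules killed by $f\g[z]$ and $f'\g[z]$, respectively. Then the cup
product $H^*(E)\otimes H^*(E')\to H^*(E\otimes E')$ is bijective.
\end{Lemma}

\begin{proof}
By the five lemma we may take $E$ irreducible. It is then a tensor product of
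evaluation modules at distinct roots of $f$. By induction on the number of
factors and a translation of $z$, we may assume that $E=L(\lambda)^*$,
evaluated at $0$, and that $f'(0)\neq0$. Then $E'$ is a module over
$\g[z,z^{-1}]$.

Let $\hat{\mathfrak n}=\mathfrak n\oplus z\g[z]$, where $\mathfrak n$ is
spanned by the positive root vectors. For an integral weight $\lambda$ and a
finite-dimensional $\g[z,z^{-1}]$-module $F$, let $T_\lambda(F)$ be the
$\lambda$-weight space of $H^*(\hat{\mathfrak n};F)$. If $\lambda$ is
dominant, the Hochschild--Serre spectral sequence and Kostant's theorem on
$\mathfrak n$-cohomology \cite{K1} give
\begin{equation*}
T_\lambda(F)=\Hom_\g\big(L(\lambda),H^*(z\g[z];F)\big)
=H^*\big(L(\lambda)^*\otimes F\big),
\end{equation*}
compatibly with products. So it suffices to show that
\begin{equation}\label{cup}
T_\lambda(\C)\otimes T_0(E')\longrightarrow T_\lambda(E')
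\end{equation}
is bijective for every integral $\lambda$. For $\lambda=0$ this holds because
$T_0(\C)=\C$.

Let $\beta$ be a simple root of the loop algebra, restricted to $\mathfrak h$.
Thus $\beta$ is a simple root of $\g$, or the negative of the highest root of
a simple factor. Let $\mathfrak l\subset\g[z,z^{-1}]$ be the sum of
$\mathfrak h$ and the corresponding $\mathfrak{sl}_2$, with raising element
$X$. Then $\hat{\mathfrak n}=\C X\oplus\mathfrak u$, where $\mathfrak u$ is
an ideal on which $\mathfrak l$ acts locally finitely. Hence
$H^*(\mathfrak u;F)$ is a product of finite-dimensional irreducible
$\mathfrak l$-modules. For the irreducible module $L_{\mathfrak l}(\lambda)$,
the cohomology of $\C X$ has weight $\lambda$ in degree $0$ and weight
\begin{equation*}
\lambda'=\lambda-(\la\lambda,\beta^\vee\ra+1)\beta
\end{equation*}
in degree $1$. By Hochschild--Serre, $T_\lambda(F)=0$ if
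$\la\lambda,\beta^\vee\ra=-1$, and
\begin{equation*}
T^p_\lambda(F)\cong
\Hom_{\mathfrak l}\big(L_{\mathfrak l}(\lambda),H^p(\mathfrak u;F)\big)
\cong T^{p+1}_{\lambda'}(F)\qquad\text{if }\la\lambda,\beta^\vee\ra\ge0.
\end{equation*}
In particular $T_0(E')=H^*(\mathfrak u;E')^{\mathfrak l}$. As the spectral
sequence is multiplicative, these isomorphisms commute with multiplication by
$T_0(E')$. So \eqref{cup} is bijective for $\lambda$ if and only if it is
bijective for $\lambda'$.

The maps $\lambda\mapsto\lambda'$ generate the action of $\widehat W$ on
$\lambda+\rho$. They move any $\lambda$ into the region where
$\la\lambda,\beta^\vee\ra\ge-1$ for all $\beta$. If one of these numbers is
$-1$, both sides of \eqref{cup} vanish. If all are nonnegative, then
$\lambda=0$.
\end{proof}

Since the $e_k$ are derivations, the transpose of multiplication,
$M_{N'+N''}\to M_{N'}\otimes M_{N''}$, is linear over the homomorphism
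$\pi_k\mapsto\pi_k\otimes1+1\otimes\pi_k$. This homomorphism corresponds to
the addition of divisors.

\begin{Lemma}\label{factor}
Let $\B$ be a jet algebra or $\B=\A$. Let $D'$ and $D''$ be disjoint divisors
of degrees $N',N''\ge1$, and put $N=N'+N''$. Then
\begin{equation*}
M_N(\B)|_{D'+D''}\longrightarrow M_{N'}(\B)|_{D'}\otimes M_{N''}(\B)|_{D''}
\end{equation*}
is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Addition of divisors is \'etale on the open set $Y$ of disjoint pairs.
Consider a summand of \eqref{MB}, and pull back
$\C^m\to\operatorname{Spec}\Sigma_N$ to $Y$. The result is the disjoint union
of the open sets
\begin{equation*}
\{z\in\C^m:\ z_i\ne z_j\text{ for }i\in I,\ j\notin I\},
\end{equation*}
over the subsets $I$ with $\sum_{i\in I}n_i=N'$. Taking $S_m$-invariants, we
see that the transpose of multiplication identifies the pull-back of $M_N$
with $M_{N'}\otimes M_{N''}$ over $Y$. This proves the lemma for jet algebras.

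The same argument applies to $S^N(V[z])$. Its fibres $E_D$ therefore satisfy
$E_{D'+D''}\cong E_{D'}\otimes E_{D''}$ as $\g[z]$-modules. They are
finite-dimensional, and $E_D$ is killed by $f\g[z]$, where $f$ is the monic
polynomial with divisor $D$. By \eqref{MA} we have $M_N(\A)|_D=C_*(E_D)$. So
for $\A$ the map in question is dual to the cup product of
Lemma~\ref{kunneth}.
\end{proof}

\subsection{Energy bounds}

We now compute the duals of our complexes. The next lemma is the only place in
this section where the hypothesis on $\Delta$ is used directly.

\begin{Lemma}\label{bound}
Let $V$ be admissible and $N\ge1$. Then $M_N(\A)$ is perfect and
$H(M_N(\A)^\dagger)=\D_N$. The space $\D_N$ vanishes in energies
$<\varepsilon$. If it has a nonzero class of cohomological degree $p$ and
energy at most $1$, then $N-p\le|\Phi^+|+3$.
\end{Lemma}

\begin{proof}
By \eqref{groth} with $m=N$, there is an isomorphism of $\g[z]$-modules
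\begin{equation*}
\Hom_{\Sigma_N}\big(S^N(V[z]),\omega_N\big)=\Lambda^N(V^*[z]dz).
\end{equation*}
Hence $H(M_N(\A)^\dagger)=\D_N$. Let $E$ be the fibre of $\Lambda^N(V^*[z]dz)$
at $0$, a finite-dimensional graded $\g[z]$-module. Filtering $E$ by energy
and using Proposition~\ref{GL}, we see that $H^*(E)$ is finite-dimensional. It
is dual to $H(M_N(\A)|_0)$. So $M_N(\A)$ is perfect, and the minimal complex
for $M_N(\A)^\dagger$ has basis $H^*(E)$. It suffices to prove the two bounds
for $H^*(E)$.

Suppose that $H^p(E)$ is nonzero in energy $j$. Then there is a dominant
alcove $A$ with $\ell(A)=p$ such that $L(\lambda(A))$ occurs in $E$ in energy
$j+\kappa(A)$. Hence there are $N$ distinct basis vectors of $V^*[z]dz$, with
weights $-\mu_i$ and energies $n_i\ge1$, such that
\begin{equation*}
\sum_i\mu_i=-\lambda(A),\qquad\sum_in_i=j+\kappa(A).
\end{equation*}
Let $-\nu$ be the point of $Q^\vee$ in the closure of $A$. Then
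\begin{equation}\label{jid}
j=\sum_{i=1}^N\big(n_i-\la\mu_i,\nu\ra\big)
+\sum_{(\alpha,n)\in S(A)}\big(\la\alpha,-\nu\ra-n\big).
\end{equation}
The set $S(A)$ contains all pairs with $1\le n<\la\alpha,-\nu\ra$, and its
other members have $n=\la\alpha,-\nu\ra$. By \eqref{binom}, the second sum in
\eqref{jid} is $\sum_\alpha\binom{\la\alpha,\nu\ra_+}2$. In the first sum, let
$k$ be the number of positive terms. Since the basis vectors are distinct, the
other terms add up to at least $-\sum_\mu\binom{\la\mu,\nu\ra_+}2$. Therefore
\begin{equation*}
j\ge\Delta(\nu)+k .
\end{equation*}
If $\nu\ne0$, then $\Delta(\nu)\ge\varepsilon$. If $\nu=0$, then $k=N\ge1$.
In both cases $j\ge\varepsilon$.

Now let $j\le1$, so that $k\le1$ and $\Delta(\nu)\le1$. Counting the basis
vectors and the members of $S(A)$ gives
\begin{equation*}
N\le1+\sum_\mu\la\mu,\nu\ra_+,\qquad
p\ge\sum_\alpha\la\alpha,\nu\ra_+-|\Phi^+| .
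\end{equation*}
By \eqref{linear}, $N-p\le|\Phi^+|+3$.
\end{proof}

Given $U$, let $\widehat{\B}(U)$ be the free graded-commutative algebra on
symbols $\hat u_n$, for $n\ge0$ and $u$ in a basis of $U$. The symbol
$\hat u_n$ has the parity of $p(u)+1$, and it has
\begin{equation}\label{hat}
\begin{gathered}
\text{multidegree }\mathbf d(u),\qquad\text{energy }n+1-w(u),\\
\text{cohomological degree }|\mathbf d(u)|-1+p(u).
\end{gathered}
\end{equation}

\begin{Lemma}\label{dualjet}
Let $\B$ be a jet algebra on $U$. As a graded vector space,
$H(M_N(\B)^\dagger)$ is isomorphic to the part of degree $N$ of
$\widehat{\B}(U)$.
\end{Lemma}

\begin{proof}
Apply \eqref{groth} to \eqref{MB}. Each variable $z_i$ acquires a factor
$dz_i$. This raises the energy by one and reverses the symmetry type, while
the cohomological degree is shifted by $N-m=\sum_i(n_i-1)$. So
$H(M_{N,m}^\dagger)$ is the span of the words of length $m$ and degree $N$ in
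$\widehat\B(U)$.

The differential of $\B$ strictly increases the length of words. Filtering by
length gives a spectral sequence which starts from the modules
$H(M_{N,m}^\dagger)$ and converges to $H(M_N(\B)^\dagger)$. Its differentials
are $\Sigma_N$-linear and increase $m$. Now $H(M_{N,m}^\dagger)$ is a direct
summand of a sum of modules $\C[z_1,\dots,z_m]$, so each of its nonzero
submodules has support of dimension exactly $m$. A homomorphism from
$H(M_{N,m}^\dagger)$ to $H(M_{N,m'}^\dagger)$ with $m'>m$ is therefore zero.
By induction on the page, all differentials vanish.
\end{proof}

\subsection{The main theorem}

The two ingredients combine to show that $\A$ is determined by its lowest
energies.

\begin{Proposition}[A comparison principle]\label{compare}
Let $V$ be admissible. Let $\B$ be a jet algebra on a space $U$ which lies in
energies $\le1-\varepsilon$. If a morphism $\varphi\colon\B\to\A$ is a
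quasi-isomorphism in energies $\le1-\varepsilon$, then it is a
quasi-isomorphism.
\end{Proposition}

\begin{proof}
We use induction on the degree $N$. For $N=0$ the claim is $H^*(\C)=\C$. Let
$N\ge1$, and let $C$ be the cone of the transpose $M_N(\A)\to M_N(\B)$ of
$\varphi$. It is a perfect complex with three properties.

(a) \emph{$H(C)$ vanishes in energies $\le1-\varepsilon$.} This is the
assumption.

(b) \emph{$H(C|_0)$ vanishes in energies $>\binom{N+1}2-\varepsilon$.} Every
generator of $\widehat\B(U)$ has energy at least $\varepsilon$. By
Lemmas~\ref{bound} and~\ref{dualjet}, $H(C^\dagger)$ thus vanishes in energies
$<\varepsilon$. Now use \eqref{dualbound}.

(c) \emph{$H(C)$ is supported on the line of divisors $N[y]$, $y\in\C$.} Any
other divisor is a sum $D'+D''$ of two disjoint nonzero divisors. Since
$\varphi$ is multiplicative, Lemma~\ref{factor} and the induction hypothesis
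show that $C|_{D'+D''}$ is acyclic. By Nakayama's lemma, $C$ is acyclic near
this point.

Let $C'$ be the cone of multiplication by $\pi_1$ on $C$. The line in (c)
meets $\pi_1=0$ only at the origin, so $H(C')$ is finite-dimensional. Suppose
that $H(C')\neq0$, and let $t$ be its highest energy. The fibre $C|_0$ is the
Koszul complex of $\pi_2,\dots,\pi_N$ on $C'$. Consider its part of energy
$t+2+3+\dots+N$. Every term except the top exterior power involves $C'$ in an
energy above $t$, and is acyclic. The top term has nonzero cohomology. By (b),
\begin{equation*}
t+\tbinom{N+1}2-1\le\tbinom{N+1}2-\varepsilon,
\qquad\text{that is,}\qquad t\le1-\varepsilon .
\end{equation*}
But (a) implies that $C'$ is acyclic in these energies. Hence $H(C')=0$. So
$\pi_1$ is surjective on $H(C)$, whose energies are bounded below, and
$H(C)=0$.
\end{proof}

\begin{Theorem}[The cohomology for admissible modules]\label{main}
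Let $G$ be semisimple and let $V$ be admissible.
\begin{enumerate}
\item[(i)] The ring $R=\C[V]^G$ is a complete intersection.
\item[(ii)] There is a quasi-isomorphism $\B\to\A$ from a jet algebra on a
finite-dimensional space $U=U_0\oplus U_1$, where $U_w$ has energy $w$. A
basis of $U_0$ is indexed by the minimal generators of $R$, in cohomological
degree $0$, and by the minimal relations, in cohomological degree $-1$. The
space $U_1$ is determined by the complex \eqref{K}, through
$\partial U_0\oplus U_1\cong\operatorname{Tor}^R(K,\C)$.
\item[(iii)] As graded vector spaces, $\D\cong\widehat\B(U)$.
\item[(iv)] If $V$ is strictly admissible, then $U_1=0$. In this case
$H^p(\A)=0$ for $p>0$, and the natural map
$\C[J(V\git G)]\to\C[JV]^{\g[z]}=H^0(\A)$ is an isomorphism.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first construct $\B$. In $\A$, or in a jet algebra, every element of energy
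$0$ is primary. In degree $N\ge1$ we have $e_1\partial=N$ on energy $0$. So
the part of energy $1$ is the direct sum of two subcomplexes: the primary
elements, and an isomorphic image under $\partial$ of the part of energy $0$.
It is therefore enough to make $\varphi$ a quasi-isomorphism on primary
elements of energy $\le1-\varepsilon$.

Start from $\B=\C$, and suppose that this has been achieved in degrees $<N$,
with generators of degrees $<N$. The cone of $\varphi$ on primary elements of
degree $N$ and energy $\le1-\varepsilon$ is finite-dimensional. Represent a
homogeneous basis of its cohomology by pairs of primary elements
$(b,a)\in\B\times\A$ with $\mathrm db=0$ and $\varphi(b)=\mathrm da$. For each
pair adjoin a tower $u_n$, and set
\begin{equation*}
\mathrm du_n=\partial^nb/n!,\qquad\varphi(u_n)=\partial^na/n!.
\end{equation*}
These rules commute with $\partial$ and with the $e_k$, because $a$ and $b$
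are primary of degree $N$. The element $b$ is decomposable. In degree $N$ and
energy $\le1-\varepsilon$, the primary elements are enlarged exactly by the
span of the new $u_0$, so the cone becomes acyclic there. Continuing in this
way, we obtain a jet algebra to which Proposition~\ref{compare} applies. Thus
$\varphi\colon\B\to\A$ is a quasi-isomorphism.

Part (iii) now follows from Lemmas~\ref{bound} and~\ref{dualjet}.

Let $u$ be a basis element of $U$. By (iii) and \eqref{hat}, $\hat u_0$ gives
a nonzero class in $\D$ of energy at most $1$, for which $N-p=1-p(u)$.
Lemma~\ref{bound} yields
\begin{equation}\label{pbound}
p(u)\ge-|\Phi^+|-2 .
\end{equation}
The part of energy $0$ of $\B$ is a minimal model $R_\bullet$ of $R$, with
generators $U_0$. By \eqref{pbound} and Proposition~\ref{gull}, we obtain (i)
and the description of $U_0$.

The part of energy $1$ of $\B$ is
$R_\bullet\otimes(\partial U_0\oplus U_1)$. It is a minimal semifree
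resolution of $K$ over $R_\bullet$, which gives the formula in (ii). As $K$
consists of finitely generated modules, $\operatorname{Tor}^R(K,\C)$ is
finite-dimensional in each cohomological degree, and it vanishes in degrees
above $1$. By \eqref{pbound}, $U_1$ is finite-dimensional. This proves (ii).

If $\varepsilon=1$, we only adjoined generators of energy $0$. Then $\B$ lies
in cohomological degrees $\le0$, while $\A$ lies in degrees $\ge0$. So the
cohomology is concentrated in degree $0$. Finally, $H^0(\B)$ is generated by
the towers of the generators $f$ of $R$, subject to the towers of the
relations. This is $\C[J(V\git G)]$, and $\varphi(f_n)$ is the coefficient of
$z^n$ in $f(v(z))$.
\end{proof}

\begin{Remark}\rm
Part (iii) determines the Betti numbers of $\D$, but we make no claim about
its cup product. Twisted affine root systems, and weight functions with
unequal labels on long and short roots, are not covered.
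\end{Remark}

\section{Strong multilateral ${}_6\psi_6$ summations}\label{secapp}

We now identify the two Euler characteristics. Let $\mathbb T$ be the maximal
compact torus of $G$, with normalized Haar measure $dx$.

\begin{Theorem}[The sum and the integral as Euler
characteristics]\label{euler}
Let $V$ be admissible, and let $u$ run over a homogeneous basis of the space
$U$ of Theorem~\ref{main}. For regular $x\in\mathbb T$ and $|a_j|>1$,
\begin{align}\notag
\Psi(x;a)&=(q)_\infty^r\sum_{\mathbf d,p,j}(-1)^{|\mathbf d|+p}
\dim\D^p_{\mathbf d,j}\;a^{-\mathbf d}q^j\\\label{sum}
&=(q)_\infty^r\prod_u\big(q^{1-w(u)}/a^{\mathbf d(u)}\big)_\infty^{(-1)^{p(u)}},
\end{align}
where $j$ denotes energy. For $|a_j|<1$,
\begin{align}\notag
\frac{(q)_\infty^r}{|W|}\int_{\mathbb T}
\frac{\prod_\alpha(x^\alpha)_\infty}{\prod_\mu(a_\mu x^\mu)_\infty}\,dx
&=\sum_{\mathbf d,p,j}(-1)^p\dim H^p(\A)_{\mathbf d,j}\;a^{\mathbf d}q^j
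\\\label{int}
&=\prod_u\big(q^{w(u)}a^{\mathbf d(u)}\big)_\infty^{-(-1)^{p(u)}}.
\end{align}
If $V$ is strictly admissible, the integral is the Hilbert series of
$\C[J(V\git G)]$.
\end{Theorem}

\begin{proof}
Fix $x$, and let $|1/a_j|\le\tau$ for all $j$, where $0<\tau<1$. The $\nu$th
term of \eqref{psi} is bounded by a constant times
\begin{equation*}
|q|^{\Delta(\nu)}\,\tau^{\sum_\mu\la\mu,\nu\ra_+}.
\end{equation*}
Both exponents are nonnegative. The second is a norm on the coroot lattice of
the simple factors which act nontrivially on $V$. The first grows
quadratically in the remaining directions. So the series converges uniformly,
and it may be expanded termwise in the $1/a_j$.

The coefficient of $a^{-\mathbf d}$ in $\prod_\mu(q/a_\mu x^\mu)_\infty$ is
$(-1)^N$ times the character of the part of multidegree $\mathbf d$ of
$\Lambda^N(V^*[z]dz)$, where $N=|\mathbf d|$. This part is free over
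$\Sigma_N$, so its character is $\ch E/\prod_{k=1}^N(1-q^k)$, where $E$ is its
fibre at $0$. The minimal complex in the proof of Lemma~\ref{bound} shows that
the Euler characteristics of $\D_{\mathbf d}$ and of $H^*(E)$ are related in
the same way. Lemma~\ref{lattice} now gives the first equality in \eqref{sum}.
The second follows from Theorem~\ref{main}(iii).

The first equality in \eqref{int} is Weyl's integration formula, applied to
the character of $\A$. The remaining claims follow from
Theorem~\ref{main}(ii) and (iv).
\end{proof}

To record all Betti numbers, put
\begin{equation*}
P(y,b,q)=\sum_{\mathbf d,p,j}\dim\D^p_{\mathbf d,j}\;y^pb^{\mathbf d}q^j .
\end{equation*}
Then $\Psi=(q)_\infty^rP(-1,-1/a,q)$. The next theorem treats the two sums of
Gustafson from which matrix inverses were extracted in \cite{S}.

\begin{Theorem}[Strong $A_r$ and $C_r$ ${}_6\psi_6$ summations]\label{AC}
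Let $\g=\mathfrak{sl}_{r+1}$, and let $V$ consist of $r+1$ copies of
$\C^{r+1}$, with variables $b_i$, and $r+1$ copies of its dual, with variables
$b_i'$. Put $B=b_1\cdots b_{r+1}$ and $B'=b_1'\cdots b_{r+1}'$. Then
\begin{equation*}
P=\frac{(-y^rqB,\,-y^rqB')_\infty}{(y^{2r}qBB')_\infty}
\prod_{i,j=1}^{r+1}(-yqb_ib_j')_\infty .
\end{equation*}
Let $\g=\mathfrak{sp}_{2r}$, and let $V$ consist of $2r+2$ copies of
$\C^{2r}$. Then
\begin{equation*}
P=\frac{\prod_{1\le i<j\le2r+2}(-yqb_ib_j)_\infty}
{(y^{2r}qb_1\cdots b_{2r+2})_\infty}.
\end{equation*}
In both cases $H^*(\A)=\C[J(V\git G)]$, in cohomological degree $0$.
\end{Theorem}

\begin{proof}
Both modules are strictly admissible by Proposition~\ref{simple}. The
invariants are classical \cite{W}. In the first case they are generated by the
$(r+1)^2$ contractions and two determinants. The only relation equates the
product of the determinants with the determinant of the contractions. In the
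second case they are generated by the symplectic products, and the only
relation is the vanishing of their Pfaffian. Now apply Theorem~\ref{main} and
\eqref{hat}.
\end{proof}

For $r=1$ this is the strong form of \eqref{bailey}. We turn to the case where
$U_1\ne0$.

\begin{Theorem}[The free case]\label{free}
Let $V$ be admissible, and let $R=\C[f_1,\dots,f_m]$ be a polynomial ring.
Suppose that the kernel of \eqref{K} is free over $R$ on $df_1,\dots,df_m$,
and that its cokernel is free on the classes of homogeneous maps
$g_1,\dots,g_k$. Then $H^*(\A)$ is the free graded-commutative algebra on the
Taylor coefficients of
\begin{equation*}
f_i(v(z))\qquad\text{and}\qquad\la g_j(v(z)),c'(z)\ra .
\end{equation*}
\end{Theorem}

\begin{proof}
The cocycles $f_i(v_0)$ and $\la g_j(v_0),c_1\ra$ are primary, and their
towers are the stated coefficients. They define a morphism to $\A$ from a jet
algebra with zero differential. By assumption it is a quasi-isomorphism in
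energies $0$ and $1$. Apply Proposition~\ref{compare}. (If $\varepsilon=1$,
then $k=0$ by Theorem~\ref{main}(iv).)
\end{proof}

\begin{Remark}\rm
We list some further instances.
\begin{enumerate}
\item
For $V=\g$ we have $\Delta=0$, and the map in \eqref{K} is zero. By Kostant's
theorem \cite{K2}, $\Mor_G(\g,\g^*)$ is free on the $df_i$. So
Theorem~\ref{free} holds with $g_i=df_i$. This is the theorem of Fishel,
Grojnowski and Teleman, from which they deduce the strong Macdonald
conjecture. Here \eqref{int} is Macdonald's constant term identity and
\eqref{sum} is his multilateral sum \cite{M}, both with equal labels.
\item
For $\g=\mathfrak{so}_n$ and $V=(\C^n)^{n-2}$, the $f_i$ are the inner
products of the vectors $\xi_1,\dots,\xi_{n-2}\in\C^n$. The covariants with
values in $\C^n$ are free on the $\xi_i$. Those with values in $\g^*$ are free
on the $\xi_i\wedge\xi_j$, $i<j$, and on the Hodge dual $g_1$ of
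$\xi_1\wedge\dots\wedge\xi_{n-2}$. So Theorem~\ref{free} applies with $k=1$,
and gives strong forms of the $B_r$ and $D_r$ sums of type \eqref{psi}.
\item
By Proposition~\ref{simple}, Theorem~\ref{main}(iv) applies to
$\mathfrak{sp}_{2r}$ with $\Lambda^2_0\C^{2r}\oplus(\C^{2r})^4$, which is van
Diejen's sum \cite{vD}. It applies to $G_2$ with four copies of $\mathbf7$
\cite{G3} and to $F_4$ with three copies of $\mathbf{26}$ \cite{I}. It also
applies to $E_6$ with two copies of $\mathbf{27}\oplus\mathbf{27}^*$ and to
$E_7$ with three copies of $\mathbf{56}$, both considered in \cite{OS}.
\end{enumerate}
\end{Remark}

\begin{appendix}
\section{}\label{app}

Let $\g$ be simple. For a $\g$-module $F$ with weights $\mu$, define the index
$\iota(F)$ and the seminorm $\|\cdot\|_F$ by
\begin{equation*}
\sum_\mu\la\mu,\nu\ra^2=\iota(F)\sum_\alpha\la\alpha,\nu\ra^2,\qquad
\|\nu\|_F=\sum_\mu|\la\mu,\nu\ra| .
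\end{equation*}
Thus $\iota(F)$ is the Dynkin index of $F$ divided by that of $\g$. The
classification used below served only to provide examples in the preceding
sections.

\begin{Proposition}\label{simple}
A self-dual module $V$ with $\iota(V)\le1$ is admissible. It is strictly
admissible if $\iota(V)<1$, or if it contains the vector representation of
$\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$, or one of the modules $\mathbf7$,
$\mathbf{26}$, $\mathbf{27}$, $\mathbf{56}$ of $G_2$, $F_4$, $E_6$, $E_7$.
\end{Proposition}

\begin{proof}
Since $V$ is self-dual,
\begin{equation*}
4\Delta(\nu)=(1-\iota(V))\sum_\alpha\big(\la\alpha,\nu\ra^2-|\la\alpha,\nu\ra|\big)
+\big(\|\nu\|_V-\iota(V)\|\nu\|_\g\big).
\end{equation*}
The sum over $\alpha$ is positive for $0\neq\nu\in Q^\vee$, because such a
$\nu$ is not minuscule. So it is enough to check
\begin{equation}\label{good}
\|\nu\|_F\ge\iota(F)\|\nu\|_\g
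\end{equation}
for the irreducible summands $F$ of $V$, with strict inequality for $\nu\ne0$
for the modules named in the statement. We may take $\nu$ dominant, so that
$\|\nu\|_\g=4\la\rho,\nu\ra$.

We use the list of irreducible modules with $\iota\le1$ in \cite{AVE}. Modules
which are not self-dual occur in $V$ together with their duals. Up to duality,
and apart from $\C$ and $\g$, this leaves the modules treated below. We often
use that $\|\nu\|_F\ge\la\sigma,\nu\ra$ for $\sigma=\sum_\mu\pm\mu$, with any
choice of signs.

\emph{Vector representations.} For $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$ and
$\mathfrak{so}_n$, the values of $1/\iota$ are $2n$, $2n+2$ and $n-2$.
The ratio $\|\nu\|_\g/\|\nu\|_F$ is at most $2n-2$, $2n$ and $n-2$,
respectively.

\emph{Second exterior powers.} For $\mathfrak{sl}_n$ we have $\iota=(n-2)/2n$.
Put $S_\pm=\sum_{i<j}|\nu_i\pm\nu_j|$. The kernel
$|s+t|-|s-t|=2\sgn(st)\min(|s|,|t|)$ is positive semidefinite, so
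$S_++\sum_i|\nu_i|\ge S_-$. From $\sum_i\nu_i=0$ we get
$n\sum_i|\nu_i|\le2S_-$. Hence $S_+\ge(1-2/n)S_-$, which is \eqref{good}.
Restricting from $\mathfrak{sl}_{2n}=\mathfrak{sp}_{2n}\oplus\Lambda^2_0$
gives \eqref{good} for $\Lambda^2_0\C^{2n}$.

\emph{The module $\Lambda^3\C^6$ of $\mathfrak{sl}_6$.} Here $\iota=1/2$. The
signs $\sgn(\mu,\rho)$ give $\sigma=(6,2,2,-2,-2,-6)$, and
$\sigma-2\rho=\alpha_1+\alpha_3+\alpha_5$.

\emph{Spinors of $\mathfrak{so}_n$, $7\le n\le13$.} Write the weights as
$\frac12(\epsilon_1,\epsilon_2,\dots)$ with $\epsilon_i=\pm1$. For $n=13$ we
have $\iota=8/11$. The signs
$\sgn(2\epsilon_1+2\epsilon_2+\epsilon_3+\epsilon_4+\epsilon_5)$ give
$\sigma=(16,16,8,8,8,0)$, which dominates
$4\iota\rho=\frac{16}{11}(11,9,7,5,3,1)$. The inequality passes from
$\mathfrak{so}_n=\mathfrak{so}_{n-1}\oplus\C^{n-1}$ to $\mathfrak{so}_{n-1}$,
by \eqref{good} for $\C^{n-1}$. This settles odd $n$, and $n=10$ by duality.
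The case $n=8$ follows from triality. For either half-spinor with $n=12$ we
have $\iota=2/5$. The signs $\sgn(\epsilon_1+\epsilon_2+\epsilon_3)$ give
$\sigma=(8,8,8,0,0,0)$, which dominates $\frac85(5,4,3,2,1,0)$.

\emph{Exceptional algebras.} For $\mathbf{56}$ we have $\iota=1/3$. Use
Bourbaki's numbering, and take the signs of the heights of the weights. Then
$\la\sigma,\alpha_i^\vee\ra$ is twice the number of weights $\mu$ of height
$\frac12$ with $\la\mu,\alpha_i^\vee\ra=1$. The three vectors
$\frac12(\pm\alpha_2\pm\alpha_5\pm\alpha_7)$ with exactly one minus sign are
weights of height $\frac12$. So $\sigma-4(\varpi_2+\varpi_5+\varpi_7)$ is
dominant. In the basis of simple roots,
\begin{equation*}
3(\varpi_2+\varpi_5+\varpi_7)-\rho=(1,4,3,6,6,4,3).
\end{equation*}
Hence $3\|\nu\|_{\mathbf{56}}>\|\nu\|_{E_7}$ for $\nu\ne0$. Now restrict along
$E_7\supset E_6\supset F_4\supset G_2$. Up to trivial summands,
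\begin{gather*}
\mathbf{56}=\mathbf{27}+\mathbf{27}^*,\qquad\mathbf{27}=\mathbf{26},\qquad
\mathbf{26}=3\cdot\mathbf7,\\
E_7=E_6+\mathbf{27}+\mathbf{27}^*,\qquad E_6=F_4+\mathbf{26},\qquad
F_4=G_2+5\cdot\mathbf7 .
\end{gather*}
This gives \eqref{good} strictly for $\mathbf{27}$, $\mathbf{26}$ and
$\mathbf7$, whose indices are $1/4$, $1/3$ and $1/4$.

\emph{The module $\Lambda^3_0\C^6$ of $\mathfrak{sp}_6$.} Here we argue
directly. Its index is $5/8$, so the nontrivial part of $V$ is contained in
$V'=\Lambda^3_0\C^6\oplus(\C^6)^3$, which has index $1$. Removing summands can
only increase $\Delta$. Finally, for dominant $\nu\ne0$,
\begin{equation*}
\|\nu\|_{V'}\ge16\nu_1+8\nu_2+8\nu_3>12\nu_1+8\nu_2+4\nu_3=\|\nu\|_\g .
\qedhere
\end{equation*}
\end{proof}

Admissibility cannot be dropped from Theorem~\ref{main}. Add one summand to
the module behind \eqref{bailey}, so that $G=SL_2$ and $V=(\C^2)^5$. Then
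$\Delta(k\alpha^\vee)=k(3-k)/2$ for $k\ge0$, which is negative from $k=4$ on.
The quotient $V\git G$ is the cone over the Grassmannian of planes in $\C^5$.
It has codimension three and five minimal relations, so it is not a complete
intersection. The same cone is the quotient of $(\C^3)^5$ by $SL_3$, a module
of index $5/6$. Hence self-duality cannot be dropped from
Proposition~\ref{simple} either.
\end{appendix}

\end{document}
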